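\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\lf}{\mathfrak l}
\newcommand{\tf}{\mathfrak t}
\newcommand{\uu}{\mathfrak u}
\newcommand{\z}{\mathfrak z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wh}{\widehat}
\newcommand{\Fb}{\overline F}
\newcommand{\crho}{\check\rho}
\newcommand{\la}{\lambda}
\newcommand{\ppart}{(\!(t)\!)}
\DeclareMathOperator{\Ad}{Ad}
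\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}

\begin{document}

\title[Oper structures and formal monodromy]{Oper structures on a punctured disc are governed by the formal monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all oper structures on an arbitrary flat $G$-bundle on the formal punctured disc. They form a tower of affine bundles over an explicit variety built from the Springer fiber of the formal monodromy. We then turn to families. Oper structures exist over valuation rings as long as the Newton polygon stays constant, but every flat bundle has a deformation with no oper structure. Thus opers do not cover the stack of flat bundles, and a sheaf of categories on this stack is not determined by its pull-back to opers. The same tower gives the exact dimension of the deformed affine Springer fibers.
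\end{abstract}

\maketitle

\section{Introduction}

Let $G\neq1$ be a connected semisimple group of adjoint type over $\C$, with Lie algebra $\g$, rank $\ell$ and root system $\Phi$. Put $F=\C\ppart$, $\OO=\C[[t]]$ and $\theta=t\partial_t$. We write a flat $G$-bundle on $D^\times=\Spec F$ as a connection $\theta+A$ with $A\in\g(F)$, taken up to the gauge action
\[
g\cdot A=\Ad_g(A)-(\theta g)g^{-1},\qquad g\in G(F).
\]
The quotient is $\Loc_G(D^\times)$, and the stabilizer of $A$ is $\Aut(A)$. By the \emph{slopes} of $A$ we always mean those of the adjoint connection $\theta+\ad A$, counted with multiplicities. Their maximum is $r(A)$ and their sum is $\Irr(A)$.

Fix a pinning of $G$, and let $\{e,2\crho,f\}$ be the corresponding principal $\mathfrak{sl}_2$-triple. By \cite{DS,BD}, the space of opers is $\Op_G(D^\times)=f+\g^e(F)$, and the set of \emph{oper structures} on $A$ is
\begin{equation}\label{op}
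\Op(A)=\{g\in G(F)\mid g^{-1}\cdot A\in f+\g^e(F)\}.
\end{equation}
Equivalently, $\Op(A)$ is the set of reductions to a Borel subgroup that satisfy the oper condition. Such reductions involve only the adjoint group, so nothing is lost by taking $G$ adjoint. The fiber over $A$ of the forgetful map
\[
p:\Op_G(D^\times)\to\Loc_G(D^\times)
\]
is $\Aut(A)\backslash\Op(A)$.

Frenkel and Zhu \cite{FZ} proved that $\Op(A)$ is never empty. Their argument is homological: it does not exhibit an oper structure, and it treats one bundle at a time. In this paper we find all oper structures, and we decide whether the theorem holds in families.

The answer involves the following data, constructed in \S\ref{trunc}. The bundle determines a Levi subgroup $L\subset G$ (the centralizer of its irregular type), a pinned automorphism $\tau$ of $L$ of finite order, and the formal monodromy $\mu\in L\tau$. Let $\mu=\mu_s\mu_u$ be the Jordan decomposition. Put $C=Z_L(\mu_s)$ and $\nu=-(2\pi i)^{-1}\log\mu_u\in\Lie C$, so that $\Aut(A)=Z_C(\nu)$.

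An \emph{exponent} of $A$ is a $\tau$-fixed element $\la$ of the Cartan subalgebra of $L$ such that $\exp(-2\pi i\la)\tau$ is $L$-conjugate to $\mu_s$. After such a conjugation $\la$ lies in $\Lie C$, and $\ad\la$ has rational eigenvalues there. Let $\uu_\la\subset\Lie C$ be the sum of the negative eigenspaces, and let $f_\la$ be a regular nilpotent element of the zero eigenspace. Set
\begin{equation}\label{Z}
Z_\la=\{c\in C\mid \Ad_{c^{-1}}\nu\in f_\la+\uu_\la\}/\exp(\uu_\la),\qquad
Z(A)=\bigsqcup_\la Z_\la ,
\end{equation}
where $\la$ runs over the exponents modulo the Weyl group of $\lf^\tau$, $\lf=\Lie L$. Each $Z_\la$ is smooth over an open subset of the Springer fiber of $\nu$. Our main result is

\begin{thm}\label{main}
The set $\Op(A)$ is the inverse limit of an $\Aut(A)$-equivariant tower
\[
\cdots\to Z^{(2)}\to Z^{(1)}\to Z^{(0)}=Z(A)
\]
in which every map is a torsor under a vector group. The base $Z(A)$ is non-empty, of pure dimension $\frac12(\dim\Aut(A)+\rk C)$.
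\end{thm}

The proof does not use the theorem of \cite{FZ}, and it reproves that theorem constructively. A flat bundle is \emph{irreducible} if it has no horizontal reduction to a proper parabolic subgroup. Such a bundle comes from an essentially unique oper:

\begin{cor}\label{irred}
If $A$ is irreducible, then $p^{-1}(A)$ is an inverse limit of affine spaces along linear projections.
\end{cor}

The map $p$ matters because of the local geometric Langlands correspondence of \cite{FG}. There one expects a category over $\Loc_G(D^\times)$, and one gains access to it through its pull-back to opers, which should consist of Kac--Moody modules of critical level for the dual group. One would therefore like $p$ to be an atlas. Surjectivity on points is the first requirement for this, and surjectivity in families is the next.

A \emph{family} over a $\C$-algebra $R$ is an element $A\in\g(R\ppart)$. Its oper structures over $R$ are defined by \eqref{op} with $R\ppart$ in place of $F$.

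\begin{thm}\label{fam}
\textup{(a)} Let $V\supset\C$ be a valuation ring with algebraically closed fraction field. If the generic and special fibers of a family over $V$ have the same slopes, then the family has an oper structure over $V$.

\textup{(b)} Let $R$ be a $\C[s]$-algebra. The family $s\crho/t$ has an oper structure over $R$ if and only if $R=R_1\times R_2$, with $s$ nilpotent in $R_1$ and invertible in $R_2$.

\textup{(c)} Every $A_0\in\g(F)$ is the special fiber of a family over a valuation ring $V$ that has no oper structure over any faithfully flat $V$-algebra.
\end{thm}

So opers cover each Newton stratum in the valuative sense. Yet there is no point near which $p$ is a cover, either for the flat or for the valuative topology. In the next statement $\Loc_G(D^\times)$ is the moduli prestack of \cite{Ra1}, and sheaves of categories are those of \cite{Ga}.

\begin{cor}\label{descent}
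There is a morphism between two inequivalent sheaves of categories on $\Loc_G(D^\times)$ that becomes an equivalence on $\Op_G(D^\times)$. In particular, sheaves of categories do not satisfy descent along $p$.
\end{cor}

Finally, the \emph{deformed affine Springer fibers} of \cite{FZ} are
\[
\cY_m(A)=\{g\in G(F)\mid g^{-1}\cdot A\in t^{-m}\g(\OO)\}/G(\OO).
\]
It is shown there that they are finite-dimensional.

\begin{thm}\label{dim}
For every integer $m>r(A)$,
\[
\dim\cY_m(A)=\tfrac12\bigl(m|\Phi|-\Irr(A)+\dim\Aut(A)-\ell\bigr).
\]
The irreducible components of this dimension are in natural bijection with the irreducible components of $Z(A)$.
\end{thm}

\begin{rmk}
The formula combines two classical ones. When $L$ is a torus, $m|\Phi|-\Irr(A)$ is the valuation of a discriminant, and we get the expression of Kazhdan--Lusztig and Bezrukavnikov \cite{KL,Be} for ordinary affine Springer fibers. When $A$ is regular singular and $\Aut(A)$ has rank $\ell$, the last two terms give Steinberg's formula \cite{St3} for a Springer fiber.
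\end{rmk}

\begin{rmk}
Arinkin \cite{Ar} gave a global proof of the theorem of Frenkel and Zhu, and \cite{HHSZ} contains a parahoric version. Opers with unipotent monodromy are described in \cite{FG}, and opers with an isoclinic underlying connection are studied in \cite{CY,Yi}.

Several of our tools have precedents. The first part of Lemma \ref{gauge} extends \cite[Lemma 2]{FZ}, and the second is the slope formula of \cite{FGr,CK}. The exchange of unipotent subgroups in \S\ref{ptower} is a classical counterpart of Raskin's adolescent Whittaker construction \cite{Ra2}. Induction over Levi subgroups goes back to \cite{BV}, and Moy--Prasad filtrations are used in the local Langlands setting in \cite{CK,Ya}.
\end{rmk}

\begin{rmk}
A jump of the slopes is not always an obstruction: if $X$ is a highest root vector, then $f+sX/t$ is a family of opers. We do not classify the jumping families that have oper structures. Nor do we decide whether $\cY_m(A)$ can have components of smaller dimension.
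\end{rmk}

\section{Truncated oper structures}\label{trunc}

We argue by induction over Levi subgroups that need not be split, so we allow twisted groups from the start. A \emph{pair} $(H,\tau)$ is a pinned connected reductive group over $\C$ together with an automorphism of finite order preserving the pinning. We write $\tf,\bb,\n^\pm,N^\pm,e,\crho,f$ for the usual objects, $\z$ for the center of $\h$, and $\h_j$ for the $j$-eigenspace of $\ad\crho$. Note that $\z\subset\h^e$.

We shall use the following results of Kostant \cite{Ko1,Ko2}.
\begin{itemize}
\item[(K1)] $\h=[f,\h]\oplus\h^e$, and $N^+\times(f+\h^e)\to f+\bb$ is an isomorphism.
\item[(K2)] The slice $f+\h^e$ maps isomorphically to $\h/\!/H$. The map $H\times(f+\h^e)\to\h$ is smooth, and its image is the set of regular elements. Regular elements have commutative centralizers in $H$.
\end{itemize}

Let $\Fb=\bigcup_d\C(\!(t^{1/d})\!)$, with the automorphism $\gamma(t^q)=e^{2\pi iq}t^q$. Put $\wh H=H(\Fb)^{\tau\gamma}$, and put $\wh{\mathfrak a}=\mathfrak a(\Fb)^{\tau\gamma}$ for a $\tau$-stable subspace $\mathfrak a\subset\h$. Points over a $\C$-algebra $R$ are defined in the same way. For $A\in\wh\h$, the slopes and $\Aut(A)\subset\wh H$ are defined as before. We set
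\[
\cS=f+\wh{\h^e},\qquad \Op(A)=\{g\in\wh H\mid g^{-1}\cdot A\in\cS\}.
\]

Let $a\geq0$ be rational. For $X\in\h_j$, we give $t^qX$ the \emph{$a$-degree} $q+aj$. This defines subspaces $\wh\h_{a,n}$, $\wh\h_{a,\geq n}$ and $\wh\h_{a,>n}$, and the Moy--Prasad subgroup $K_a=\exp(\wh\h_{a,>0})$.

Applying the gauge transformation $t^{a\crho}\in H(\Fb)$ will be called passing to the \emph{$a$-frame}. In this frame the $a$-degree is the exponent of $t$, and $\tau$ is replaced by
\[
\sigma_a=\Ad(\exp(-2\pi ia\crho))\circ\tau .
\]
Let $\h(a)$ be the eigenspace of $\sigma_a$ with eigenvalue $e^{2\pi ia}$. It contains $f$. In the $a$-frame, an element $A\in\wh\h_{a,\geq-a}+\wh\z$ has the form
\[
t^{-a}X+(\text{higher terms})\pmod{\wh\z},\qquad X\in\h(a)\cap[\h,\h].
\]
We call $X$ its \emph{leading term}. The Turrittin decomposition \cite[Ch.~3]{PS} gives the following.
\begin{itemize}
\item[(T)] Such an $A$ has $r(A)\leq a$. If $a>0$, the multiplicity of $a$ as a slope is the number of non-zero eigenvalues of $\ad X$.
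\end{itemize}

Let $\Sigma_a$ be the set of elements of $\wh\h_{a,\geq-a}+\wh\z$ whose leading term lies in $f+\h^e$. It is stable under the gauge action of $K_a$. The space of \emph{truncated oper structures} is
\[
Y^a(A)=\{g\in\wh H\mid g^{-1}\cdot A\in\Sigma_a\}/K_a ,
\]
regarded as a reduced closed ind-subscheme of $\wh H/K_a$. If $a>r(A)$, then (T) and (K2) show that the leading term of $g^{-1}\cdot A$ is $f$ at every point of $Y^a(A)$.

\begin{lem}\label{gauge}
\textup{(i)} For any $\C$-algebra $R$, each element of $\Sigma_a(R)$ is gauge equivalent under $K_a(R)$ to an element of $\cS(R)$.

\textup{(ii)} An element $A\in\cS$ lies in $\Sigma_a$ if and only if $r(A)\leq a$.
\end{lem}

\begin{proof}
(i) Let $f+v$ be the component of $a$-degree $-a$, and let $x\in\wh\h_{a,n}$ with $n>0$. The gauge transformation $\exp(x)$ does not affect the components of degree $<n-a$. From the component of degree $n-a$ it subtracts $[f+v,x]$ if $a>0$, and $[f+v,x]+\theta x$ if $a=0$.

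The operator $\ad f$ lowers the $\crho$-degree by one, whereas $\ad v$ and $\theta$ do not lower it. By (K1), we can therefore choose $x$ so that the new component lies in $\wh{\h^e}$. We do this for increasing $n$. The resulting product converges in $K_a(R)$.

(ii) One implication is (T). A term $t^qX$ with $X\in\h^e\cap\h_j$ has $a$-degree at least $-a$ exactly when $a\geq-q/(j+1)$. So if $A\notin\Sigma_a$, there is a least $b$ with $A\in\Sigma_b$, and $b>a$. The leading term at $b$ differs from $f$, so it is not nilpotent. Hence $r(A)=b$ by (T).
\end{proof}

Thus for $a\geq r(A)$ we have a surjection $\Op(A)\to Y^a(A)$, $g\mapsto gK_a$. Theorem \ref{main} follows from three propositions. The first one lowers $a$ to $r(A)$. For $c>0$, let $E_c$ be the group of $\sigma_c$-fixed points in the centralizer of $f$ in $N^-$. It is a vector group, and it is trivial for $c$ outside a discrete set.

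\begin{prop}\label{tower}
Let $r(A)\leq a'\leq a$. There is an $\Aut(A)$-equivariant map $Y^a(A)\to Y^{a'}(A)$, compatible with the maps from $\Op(A)$, which is a composition of torsors under the groups $E_c$, $a'<c\leq a$. If $H$ is semisimple, then $\Op(A)=\varprojlim_aY^a(A)$.
\end{prop}

The second one allows us to continue below $r(A)$ in a smaller group.

\begin{prop}\label{levi}
Suppose that $r=r(A)>0$. There are a pair $(M,\tau_M)$, with $M$ a proper Levi subgroup of $H$, and an element $A_M\in\wh\m$ with $r(A_M)<r$, such that:
\begin{enumerate}
\item[(i)] $A=\phi\cdot A_M$ for some $\phi\in H(\Fb)$, and conjugation by $\phi$ is an $F$-rational embedding of the twisted form of $M$ into that of $H$;
\item[(ii)] the slopes of $A$ are those of $A_M$ together with $r$, taken $\dim H-\dim M$ times;
\item[(iii)] $\Aut(A_M)\cong\Aut(A)$, and $Y^r(A_M)\cong Y^r(A)$ equivariantly;
\item[(iv)] the automorphisms $\sigma_r$ of the two pairs have the same eigenvalues on $\h^f$ and on $\m^{f_M}$.
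\end{enumerate}
\end{prop}

The third one treats the case $r(A)=0$. Subtracting an element of $\wh\z$ from $A$ changes neither $Y^a(A)$ nor $\Aut(A)$. After removing the central polar part, $A$ is regular singular and has a monodromy $\mu\in H\tau$. We define $C$, $\nu$ and $Z(A)$ as in \eqref{Z}, with $H$ in place of $L$.

\begin{prop}\label{tame}
If $r(A)=0$, then $Y^0(A)\cong Z(A)$ equivariantly. The torus $(T^\tau)^0$ is conjugate to a maximal torus of $C$, and $Z(A)$ has pure dimension $\frac12(\dim\Aut(A)+\rk C)$. The variety $Z_\la$ is non-empty whenever $\la$ is regular in $\h^\tau$, and such exponents exist.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Starting from $(G,1)$ and $A$, apply Proposition \ref{levi} as long as possible. We obtain groups $G=M_0\supset M_1\supset\dots\supset M_k=L$ and connections $A=A_0,\dots,A_k$, whose largest slopes are $r_0>\dots>r_k=0$. The data $\tau$, $\mu$, $C$, $\nu$ of the introduction are those of $A_k$. For $a\geq r_0$ the three propositions give
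\begin{equation}\label{chain}
Y^a(A_0)\to Y^{r_0}(A_0)\cong Y^{r_0}(A_1)\to Y^{r_1}(A_1)\cong\cdots\to Y^0(A_k)\cong Z(A).
\end{equation}
Every arrow is a composition of torsors under vector groups, and $\Op(A)$ is the limit as $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irred}]
Let $T$ be the maximal torus of $L$, and suppose that $\tf^\tau\neq0$. By \S\ref{ptame}, we may take $A_k=\la+\nu_\la$ modulo the center, where $\nu_\la$ is a nilpotent element of the Lie algebra of a reductive group $C_\la\subset\wh L$ with maximal torus $(T^\tau)^0$.

After conjugating by $C_\la$, there is a cocharacter $\chi\neq0$ of this torus that has only positive weights on $\nu_\la$. By Proposition \ref{levi}(i), $\chi$ gives an $F$-rational cocharacter of $G$. The proper parabolic subgroup that it defines is horizontal, so $A$ is reducible.

Hence $\tf^\tau=0$ for irreducible $A$. Since $\crho_L\in\tf^\tau$, the group $L$ is then a torus. So $C=L^\tau$ is finite, $\nu=0$, and $Z(A)=C=\Aut(A)$. It follows that $p^{-1}(A)$ is the fiber of $\Op(A)\to Z(A)$ over one point. A torsor under a vector group over an affine space is trivial, which gives the claim.
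\end{proof}

\section{Proof of Proposition \ref{tower}}\label{ptower}

The group $K_a$ and the set $\Sigma_a$ depend only on the signs of the numbers $q+aj$ and $q+a(j+1)$. Hence they are locally constant in $a$ outside $\frac1D\Z$, for a suitable integer $D$. Let $c\in\frac1D\Z_{\geq0}$. Let $c^+$ be slightly larger than $c$ and, if $c>0$, let $c^-$ be slightly smaller. It is enough to compare $Y^c$ with $Y^{c^\pm}$.

We work in the $c$-frame and put $N_c^\pm=(N^\pm)^{\sigma_c}$. A term of $c$-degree $n$ and $\crho$-degree $j$ has $(c\pm\epsilon)$-degree $n\pm\epsilon j$. It follows that
\[
K_{c^\pm}=N_c^\pm\ltimes K_c .
\]
It also follows that $\Sigma_{c^+}$ and $\Sigma_{c^-}$ consist of the elements of $\wh\h_{c,\geq-c}+\wh\z$ whose leading term at $c$ lies, respectively, in
\[
\Omega^+=(f+\bb)\cap\h(c)\cap[\h,\h],\qquad
\Omega^-=\Bigl(f+\bigoplus_{j\leq-2}\h_j\Bigr)\cap\h(c).
\]
The projection $\wh H/K_c\to\wh H/K_{c^\pm}$ is an $N_c^\pm$-torsor. Let $\widetilde Y^\pm$ be the preimage of $Y^{c^\pm}(A)$. Taking the leading term gives an $N_c^\pm$-equivariant morphism $\widetilde Y^\pm\to\Omega^\pm$.

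Taking fixed points in (K1), we see that $\Omega^+$ is the product of $N_c^+$ and the slice $\Omega^+\cap(f+\h^e)$. The preimage of this slice in $\widetilde Y^+$ is $Y^c(A)$. Therefore
\[
Y^c(A)\xrightarrow{\ \sim\ }Y^{c^+}(A).
\]

Next, $[f,\h_{-j}]=\h_{-j-1}$ for $j\geq1$. So the $N_c^-$-orbit of $f$ is open in $\Omega^-$. It is also closed, being the orbit of a unipotent group. Thus $\Omega^-=N_c^-/E_c$. If $c>r(A)$, the preimage of $f$ in $\widetilde Y^-$ is the whole of $Y^c(A)$. Therefore
\[
Y^c(A)\to Y^{c^-}(A)\quad\text{is an $E_c$-torsor.}
\]
Both maps are induced by the identity of $\wh H$. So they commute with $\Aut(A)$ and with the maps from $\Op(A)$. This proves the first assertion.

Now let $H$ be semisimple, and fix $b>r(A)$. We claim that for $g,g'\in\Op(A)$ and $a>b$,
\begin{equation}\label{cauchy}
g^{-1}g'\in K_a\cap K_b\quad\Longrightarrow\quad g^{-1}g'\in\exp(\wh\h_{b,>a-b}).
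\end{equation}
Write $g^{-1}g'=\exp(x)$, and let $x_n\neq0$ be the component of $x$ of lowest $b$-degree. The connections $g^{-1}\cdot A$ and $g'^{-1}\cdot A$ both lie in $\cS$ and have leading term $f$ at $b$. Comparing their components of degree $n-b$, we get $[f,x_n]\in\wh{\h^e}$. Hence $[f,x_n]=0$ by (K1), and all terms of $x_n$ have $\crho$-degree $j\leq-1$. Their $a$-degree $n+(a-b)j$ is positive, so $n>a-b$, as claimed.

By \eqref{cauchy}, the map $\Op(A)\to\varprojlim Y^a(A)$ is injective. Given a point $(y_a)$ of the limit, lift each $y_a$ to $g_a\in\Op(A)$. For $a'\geq a>b$ we have $g_a^{-1}g_{a'}\in K_a\cap K_b$. So the $g_a$ converge, by \eqref{cauchy}. Their limit lies in $\Op(A)$ and maps to $(y_a)$. \qed

\section{Proof of Proposition \ref{levi}}\label{plevi}

Throughout this section we work in the $r$-frame, and we write $\sigma=\sigma_r$ and $\zeta=e^{2\pi ir}$.

Let $B\in\wh\h$ with $r(B)\leq r$. The Turrittin decomposition $\h(\Fb)=\bigoplus_q\h^{[q]}$ is indexed by polar parts $q$, and $\theta+\ad B-q$ is regular singular on $\h^{[q]}$. It is a grading of the Lie algebra. Let $q_{-r}$ be the coefficient of $t^{-r}$ in $q$. The operator that acts on $\h^{[q]}$ by $q_{-r}t^{-r}$ is a derivation killing the center. So it equals $\ad\xi(B)$ for a unique $\xi(B)\in[\h,\h](\Fb)$.

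This construction is canonical. Hence $\xi(B)\in\wh\h$ and $\xi(g\cdot B)=\Ad_g\xi(B)$. Moreover $t^r\xi(B)$ is semisimple and horizontal, and its centralizer is the part of $\h(\Fb)$ with slopes $<r$.

\begin{lem}\label{split}
Let $B\in\wh\h_{r,\geq-r}+\wh\z$ have leading term $X$, and let $S$ be the semisimple part of $X$. There is $k\in K_r$ such that $k^{-1}\cdot B\in\h^S(\Fb)$, and then $\xi(k^{-1}\cdot B)=t^{-r}S$.
\end{lem}

\begin{proof}
The decomposition $\h=\h^S\oplus[S,\h]$ is $\sigma$-stable, and $\ad X$ is invertible on the second summand. So the components of $B$ in $[S,\h]$ can be removed one degree at a time, as in Lemma \ref{gauge}(i).

After this, the eigenspaces of $\ad S$ are horizontal. On the eigenspace with eigenvalue $\alpha$, the operator $\theta+\ad(k^{-1}\cdot B)-\alpha t^{-r}$ has a nilpotent leading term, so its slopes are $<r$. This gives the second claim.
\end{proof}

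We now construct $M$. The invariant polynomials take constant values on the horizontal section $t^r\xi(A)$. Let $X\in f+\h^e$ be the element with these invariants. We have $\sigma\gamma(t^r\xi(A))=\zeta t^r\xi(A)$, and $\zeta^{-1}\sigma$ preserves $f+\h^e$. By (K2), it follows that $X\in\h(r)$.

Write the Jordan decomposition as $X=S+f_M$, and put $M=Z_H(S)$. This is a $\sigma$-stable Levi subgroup, and it is proper because $\xi(A)\neq0$. The element $f_M\in\h(r)$ is regular nilpotent in $\m$. By the graded Jacobson--Morozov theorem \cite{Vi}, it belongs to an $\mathfrak{sl}_2$-triple in $\m$ whose neutral element $2\crho_M$ is fixed by $\sigma$. This triple defines a pinning of $M$. The automorphism
\begin{equation}\label{tauM}
\tau_M=\Ad(\exp(2\pi ir\crho_M))\circ\sigma|_M
\end{equation}
has finite order and fixes $\crho_M$ and $f_M$, so $(M,\tau_M)$ is a pair. Its own automorphism $\sigma_r$ is $\sigma|_M$. Thus, with both groups in their $r$-frames, $\wh M$ is a subgroup of $\wh H$, and $K_r\cap\wh M$ is the subgroup $K_r$ of $\wh M$.

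The elements $\xi(A)$ and $t^{-r}S$ of $\wh\h$ are conjugate over $\Fb$, and their centralizers are connected. By Steinberg's theorem \cite[Theorem 1.9]{St1}, a torsor under a connected linear group over $F$ is trivial. So after a gauge transformation in $\wh H$ we may assume that $\xi(A)=t^{-r}S$. Then $S$ is horizontal, which means that $A\in\m(\Fb)$. We let $A_M$ be this element. Parts (i) and (ii) follow, as does the inequality $r(A_M)<r$. Automorphisms of $A$ fix $\xi(A)$, so $\Aut(A)=\Aut(A_M)$.

Let $A^{\mathrm c}$ be the component of $A$ in the center of $\m$. We claim that
\begin{equation}\label{central}
A^{\mathrm c}=t^{-r}S+(\text{higher terms})\pmod{\wh\z}.
\end{equation}
Let $\alpha$ be a weight of the center of $\m$ on $\h$. Its weight space is horizontal, and all the polar parts $q$ that occur in it are of the form $\alpha(S)t^{-r}+(\text{higher terms})$. Their average is the polar part of $\alpha(A^{\mathrm c})$, as one sees by taking the determinant of this connection. This proves \eqref{central}. A gauge transformation in $\wh M$ changes $A^{\mathrm c}$ only in degrees $\geq0$, so it preserves \eqref{central}.

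Now let $g\in\wh M$ represent a point of $Y^r(A_M)$. Since $r(A_M)<r$, the leading term of $g^{-1}\cdot A_M$ for $M$ is $f_M$. By \eqref{central}, its leading term for $H$ is $S+f_M=X$. Hence the closed embedding $\wh M/(K_r\cap\wh M)\to\wh H/K_r$ sends $Y^r(A_M)$ into $Y^r(A)$.

Conversely, let $g\in\wh H$ represent a point of $Y^r(A)$. Let $X'$ be the leading term of $g^{-1}\cdot A$, with semisimple part $S'$. By Lemma \ref{split}, we may change $g$ within $gK_r$ so that
\[
t^{-r}S'=\xi(g^{-1}\cdot A)=\Ad_{g^{-1}}(t^{-r}S).
\]
Then $X'$ and $X$ have the same invariants, so $X'=X$ by (K2). Thus $S'=S$ and $g\in\wh M$, and $g$ represents a point of $Y^r(A_M)$. This proves (iii).

For (iv), we use an observation that holds for every pair and every $a\geq0$.
\begin{itemize}
\item[(E)] The eigenvalues of $\sigma_a$ on $\h^X$ do not depend on $X\in(f+\h^e)\cap\h(a)$.
\end{itemize}
Indeed, these centralizers form a vector bundle over an affine space, and $\sigma_a$ acts on it with finite order. In our situation $\h^X=\m^{f_M}$, which gives (iv). \qed

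\section{Proof of Proposition \ref{tame}}\label{ptame}

We assume, as we may, that $A$ is regular singular. Regular singular differential modules over $F$ form a tensor category equivalent to that of representations of $\Z$ \cite[Ch.~3]{PS}. Apply this to the group $H\rtimes\langle\tau\rangle$. We find that monodromy identifies the groupoid of regular singular elements of $\wh\h$ with the quotient groupoid of $H\tau$ by $H$-conjugation.

For $\la\in\tf^\tau$, let $C_\la\subset\wh H$ be the automorphism group of $\theta+\la$. Its Lie algebra $\cc_\la=\ker(\theta+\ad\la)$ is spanned by the elements $t^qX\in\wh\h$ with $[\la,X]=-qX$. Evaluation at $t=1$ identifies $C_\la$ with the centralizer of $\exp(-2\pi i\la)\tau$ in $H$. If $\nu'\in\cc_\la$ is nilpotent, the monodromy of $\la+\nu'$ has the Jordan decomposition
\[
\exp(-2\pi i\la)\tau\cdot\exp(-2\pi i\nu'(1)).
\]

Every semisimple element of $H\tau$ is conjugate into $(T^\tau)^0\tau$, by \cite[7.5]{St2}. So exponents exist. For each exponent $\la$ there is $g_\la\in\wh H$ with
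\[
g_\la^{-1}\cdot A=\la+\nu_\la,\qquad\nu_\la\in\cc_\la\ \text{nilpotent},
\]
and $(C_\la,\nu_\la)\cong(C,\nu)$. By uniqueness of the Jordan decomposition, any other $g$ such that $g^{-1}\cdot A-\la$ is a nilpotent element of $\cc_\la$ lies in $g_\la C_\la$.

The algebra $\cc_\la$ is graded by powers of $t$. Its positive part is $\uu_\la$, and $C_\la\cap K_0=\exp(\uu_\la)$. Its part of degree $0$ is the centralizer of $\la$ in $\h^\tau$. Since $\tf^\tau$ is the centralizer of $\crho$ in $\h^\tau$, it is a Cartan subalgebra of $\h^\tau$, and hence of $\cc_\la$. For the same reason $f$ is regular in $\h^\tau$, and $(f+\h^e)^\tau$ is a Kostant slice for $\h^\tau$.

At a point $g$ of $Y^0(A)$, the residue of $g^{-1}\cdot A$ lies in this slice. It is therefore conjugate under $(H^\tau)^0$ to $\la+f_\la$, for some $\la\in\tf^\tau$ that is unique up to the Weyl group of $\h^\tau$. Right translation by a fixed element of $H^\tau$ identifies the locus of $Y^0(A)$ with this residue with
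\[
Y_\la=\{g\in\wh H\mid g^{-1}\cdot A\in\la+f_\la+\wh\h_{0,>0}\}/K_0 .
\]

In each positive degree, $\theta+\ad(\la+f_\la)$ is invertible on the sum of the non-zero eigenspaces of $\theta+\ad\la$. Working one degree at a time, we see that every point of $Y_\la$ has a representative $g$ with
\[
g^{-1}\cdot A\in\la+f_\la+\uu_\la .
\]
Hence $\la$ is an exponent, and $g=g_\la c$ with $c\in C_\la$ and $\Ad_{c^{-1}}\nu_\la\in f_\la+\uu_\la$. Conversely, every such $c$ gives a point of $Y_\la$. So the locally closed embedding $C_\la/\exp(\uu_\la)\to\wh H/K_0$, $c\mapsto g_\la c$, identifies $Z_\la$ with $Y_\la$. The residue takes only countably many values, so it is locally constant. This gives $Y^0(A)\cong Z(A)$.

It remains to study $Z_\la$. Let $\bb_\la\subset\Lie C$ be the sum of $\uu_\la$ and the unique Borel subalgebra of the zero eigenspace that contains $f_\la$. The map $c\mapsto\Ad_c\bb_\la$ sends $Z_\la$ to the Springer fiber $\mathcal B_\nu$ of $\nu$.

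Fix a connected component of $C$. The image of the corresponding part of $Z_\la$ consists of the Borel subalgebras in which $\nu$ has non-zero components along the simple roots of a certain Levi type. This is an open subset of $\mathcal B_\nu$. Over it, that part of $Z_\la$ is a torsor under the centralizer of $f_\la$ in the Levi subgroup $Z_{C^0}(\la)$, which has dimension $\rk C$. By \cite{St3,Sp}, $\mathcal B_\nu$ has pure dimension $\frac12(\dim Z_C(\nu)-\rk C)$. This gives the dimension of $Z_\la$.

If $\la$ is regular in $\h^\tau$, then $f_\la=0$ and $\uu_\la$ is the nil-radical of a Borel subalgebra. So $Z_\la\neq\emptyset$. Finally, if $\la$ is an exponent then so is $\la+2n\crho$ for every $n\in\Z$, and it is regular for all but finitely many $n$. \qed

\section{Oper structures in families}

A connection involves only countably many coefficients. So the existence statements proved above hold over any algebraically closed extension of $\C$, by the Lefschetz principle.

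\begin{proof}[Proof of Theorem \ref{fam}(a)]
We prove the statement for all pairs $(H,\tau)$, by induction on $\dim H$. Let $K$ and $\kappa$ be the fraction field and the residue field of $V$. The ring $V$ is strictly henselian, so $V$-points lift along smooth surjective morphisms.

Let $A\in\wh\h(V)$ be the family and $r$ the largest slope of its fibers. We work in the $r$-frame and write $\sigma=\sigma_r$. By Lemma \ref{gauge}(i), it is enough to bring $A$ into $\Sigma_r(V)$.

Let $P=H^\sigma\ltimes K_r$. The affine flag variety $\wh H/P$ is ind-proper, and the projection to it has sections \'etale locally \cite{PR}. By \S\ref{trunc}, $Y^r(A_K)$ has a $K$-point $y$. Its image in $\wh H/P$ extends to a $V$-point, which lifts to $\wh H(V)$. After the corresponding gauge transformation, $A$ lies in $(\wh\h_{r,\geq-r}+\wh\z)(V)$. Its leading term $X\in\h(r)\otimes V$ is conjugate under $H^\sigma(K)$ to the leading term at $y$, which lies in $f+\h^e$.

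Suppose first that $r=0$. Take $y\in Z_\la$ for a regular exponent $\la$ of $A_K$. The values of the roots of $\h^\tau$ on $\la$ are eigenvalues of $\ad X$, so they lie in $V$. For all but finitely many $n$, the values on $\la+2n\crho$ are then units. We start again with such an exponent in place of $\la$. Now $X$ is regular in $\h^\tau$ over $\kappa$ as well as over $K$. By (K2) for $\h^\tau$, it is conjugate under $H^\tau(V)$ into $f+\h^e$, and we are done.

Now let $r>0$. By (T) and the hypothesis, $\ad X$ has as many non-zero eigenvalues over $\kappa$ as over $K$. Hence its generalized kernel is a $\sigma$-stable direct summand of $\h\otimes V$, and $\ad X$ is invertible on the complementary summand. Choose $x\in\tf\otimes V$ with the same invariants as $X$. Each root is either zero or a unit on $x$, so both fibers of the generalized kernel are Levi subalgebras in the same conjugacy class.

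The generalized kernel is thus a $V$-point of the $\sigma$-fixed locus in this conjugacy class. The $(H^\sigma)^0$-orbits on that locus are open, so they are its connected components. After conjugating by $H^\sigma(V)$, we may assume that the generalized kernel is $\m\otimes V$, for a $\sigma$-stable Levi subalgebra $\m\subset\h$.

Write $X=S+X_n$ with $S$ central in $\m\otimes V$ and $X_n\in[\m,\m]\otimes V$. Over $K$, the element $X_n$ is regular nilpotent in $\m$. There are finitely many nilpotent $M^\sigma$-orbits in $\m\cap\h(r)$ \cite{Vi}. So $X_n$ is conjugate under $M^\sigma(K)$ to a constant element $f_M$. From $f_M$ we construct a pair $(M,\tau_M)$ as in \eqref{tauM}.

The first half of the proof of Lemma \ref{split} works over $V$, so we may assume that $A\in\wh\m(V)$. As a family for $M$, it has the same slopes over $K$ and over $\kappa$, and they are $<r$. By induction it has an oper structure over $V$. In the oper gauge its leading term for $M$ is $f_M$, by Lemma \ref{gauge}(ii) over $K$. Its central component has changed only in degrees $\geq0$. So its leading term for $H$ is now $X'=S+f_M$.

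The element $X'$ is regular over $\kappa$ and over $K$. By (K2), there is $h\in H(V)$ with $\Ad_hX'\in f+\h^e$. We have to make $h$ fixed by $\sigma$. Since $X'$ is conjugate to $X$ under $M^\sigma(K)$, there is $h_0\in H^\sigma(K)$ with $\Ad_{h_0}X'\in f+\h^e$.

Let $J=Z_M(f_M)$, a commutative $\sigma$-stable group over $\C$. Over $K$ it is the centralizer of $X'$. By (K2), $h_0=hj_0$ with $j_0\in J(K)$, and hence
\[
h^{-1}\sigma(h)=j_0\,\sigma(j_0)^{-1}.
\]
The left side is a $V$-point of $H$. The right side lies in the image of the homomorphism $J\to J$, $j\mapsto j\sigma(j)^{-1}$. This image is closed, and $J$ is smooth over it. So $h^{-1}\sigma(h)=j\sigma(j)^{-1}$ for some $j\in J(V)$. Then $hj\in H^\sigma(V)$, and it brings $A$ into $\Sigma_r(V)$.
\end{proof}

The negative statements come from the following obstruction.

\begin{lem}\label{obstr}
Let $W\supset\C$ be a local domain and $A\in\g(W\ppart)$. Suppose that the generic fiber of $A$ has a slope $r>0$ of multiplicity $|\Phi|$, and that the slopes of the special fiber are $<r$. Suppose also that $\theta+\ad A$ has a horizontal section $\eta\in\g(W\ppart)$ with the same invariants as $\crho$. Then $A$ has no oper structure over $W$.
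\end{lem}

\begin{proof}
Assume that $A$ is in oper form, and pass to the $r$-frame. At most $|\Phi|$ slopes are non-zero, so $r$ is the largest one. By Lemma \ref{gauge}(ii), $A=t^{-r}X+\cdots$ with $X\in\g\otimes W$. By (T), $X$ is regular semisimple at the generic point and equals $f$ at the special point.

Write $\eta=t^n\eta_0+\cdots$ with $0\neq\eta_0\in\g\otimes W$. The equation $\theta\eta+[A,\eta]=0$ gives $[X,\eta_0]=0$. So $\eta_0$ is semisimple at the generic point, and some homogeneous invariant polynomial of positive degree does not vanish on it. The invariants of $\eta$ are constant. Hence $n=0$, and $\eta_0$ has the same invariants as $\crho$. But at the special point $\eta_0$ commutes with $f$, so it is nilpotent there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fam}(b)]
Let $A=s\crho/t$. If $s$ is nilpotent, then $\exp(-s\crho/t)\cdot A=0$, and the trivial connection has an oper structure.

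If $s$ is invertible, we pass to the $1$-frame, where the leading term is $s\crho$. It is conjugate under $N^-(R)$ to $f+s\crho$, and then under $N^+(R)$ into $f+\g^e$. Now Lemma \ref{gauge}(i) applies.

Conversely, suppose that $A$ has an oper structure over $R$. Let $\mathfrak p\subset\mathfrak q$ be primes of $R$ with $s\in\mathfrak q$. If $s\notin\mathfrak p$, we contradict Lemma \ref{obstr} for $W=(R/\mathfrak p)_{\mathfrak q}$ and $\eta=\crho$. Hence the zero set of $s$ in $\Spec R$ is stable under generization. Being constructible, it is open. It is also closed, which gives the decomposition of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fam}(c)]
Let $m$ be a positive integer larger than the order of the pole of $A_0$. Put $K_1=\C(\!(s_1)\!)$ and $A_1=A_0+s_1t^{-m}\crho$. As in Lemma \ref{split}, there is $k\in G(K_1[[t]])$, congruent to $1$ modulo $t$, such that $k^{-1}\cdot A_1\in\tf(K_1\ppart)$. The section $\eta=\Ad_k\crho$ is horizontal for $A_1$. Set
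\[
V=\C[[s_1]]+s_2K_1[[s_2]],\qquad A=A_1+s_2t^{-m-1}\eta\in\g(V\ppart).
\]
Then $V$ is a valuation ring, the special fiber of $A$ is $A_0$, and $\eta$ is horizontal for $A$.

The ring $K_1[[s_2]]$ is a localization of $V$. Over it the generic fiber has the slope $m+1$ with multiplicity $|\Phi|$, while the special fiber has largest slope $m$. By going-down, a faithfully flat $V$-algebra maps to a local domain $W$ that dominates $K_1[[s_2]]$. By Lemma \ref{obstr}, there is no oper structure over $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{descent}]
Write $\Loc$ for $\Loc_G(D^\times)$. The family $s\crho/t$ defines a map $\A^1\to\Loc$. Let $\A^\dagger\subset\A^1$ be the subfunctor that is the disjoint union of $\mathbb G_m$ and the formal neighborhood $\wh\A^1$ of $0$.

Consider the direct images $\mathcal C$ and $\mathcal C^\dagger$ of $\QCoh$ from $\A^1$ and from $\A^\dagger$ \cite[\S3]{Ga}. Their sections over an affine scheme $S\to\Loc$ are $\QCoh(S\times_{\Loc}\A^1)$ and $\QCoh(S\times_{\Loc}\A^\dagger)$, and restriction gives a morphism $\mathcal C\to\mathcal C^\dagger$.

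If $S\to\Loc$ factors through $p$, the two fiber products coincide by Theorem \ref{fam}(b). So the morphism is an equivalence over $\Op_G(D^\times)$. On the other hand, the global sections of $\mathcal C$ form the indecomposable category $\QCoh(\A^1)$, while those of $\mathcal C^\dagger$ are $\QCoh(\wh\A^1)\times\QCoh(\mathbb G_m)$.
\end{proof}

\section{The dimension of the deformed affine Springer fibers}

In this section we prove Theorem \ref{dim}. Denote the right side of the formula by $\delta$. Since $m>r(A)$, the leading term of $g^{-1}\cdot A$ is nilpotent at every point $g$ of $\cY_m(A)$. Let $\cY_m^{\mathrm{reg}}$ be the open subset on which it is regular.

In the $m$-frame, $K_m$ is the first congruence subgroup of $G(\OO)$. So $g\mapsto gt^{-m\crho}$ makes $Y^m(A)$ a torsor over $\cY_m^{\mathrm{reg}}$ under $Z_G(f)$. This group is connected of dimension $\ell$. We first compute $\dim Y^m(A)$ from the chain \eqref{chain}.

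For a pair $(H,\tau)$, choose a basis $x_1,\dots,x_\ell$ of $\h^f$ with $x_j\in\h_{-e_j}$ and $\tau x_j=e^{2\pi iq_j}x_j$. All the groups in our chain have rank $\ell$, and $\sum_je_j=\frac12|\Phi_H|$. The eigenvalue of $\sigma_a$ on $x_j$ is $e^{2\pi i(ae_j+q_j)}$. Let $\epsilon_H(a)$ be the sum of the fractional parts of the numbers $ae_j+q_j$. It depends only on the eigenvalues of $\sigma_a$ on $\h^f$.

The dimension of $E_c$ is the number of $j$ with $e_j>0$ and $ce_j+q_j\in\Z$. Therefore
\[
\sum_{a'<c\leq a}\dim E_c=\sum_j\bigl(\lfloor ae_j+q_j\rfloor-\lfloor a'e_j+q_j\rfloor\bigr)
=\tfrac12(a-a')|\Phi_H|-\epsilon_H(a)+\epsilon_H(a').
\]
We add these up along \eqref{chain}, setting $r_{-1}=m$. By Proposition \ref{levi}(ii),
\[
\sum_{j=0}^k(r_{j-1}-r_j)|\Phi_{M_j}|=m|\Phi|-\Irr(A).
\]
By Proposition \ref{levi}(iv), $\epsilon_{M_j}(r_j)=\epsilon_{M_{j+1}}(r_j)$. So all the terms $\epsilon$ cancel except $\epsilon_L(0)-\epsilon_G(m)$. Here $\epsilon_G(m)=0$, because $m$ is an integer and $G$ is untwisted.

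To find $\epsilon_L(0)$, note that the $\tau$-fixed part of the Kostant slice of $\lf$ contains an $L^\tau$-conjugate of $\crho_L$. By (E), the eigenvalues of $\tau$ on $\lf^f$ are therefore its eigenvalues on the Cartan subalgebra. These are stable under complex conjugation, and $1$ occurs $\rk C$ times. Thus $\epsilon_L(0)=\frac12(\ell-\rk C)$. Together with Theorem \ref{main}, this shows that $Y^m(A)$ has pure dimension
\[
\tfrac12(\dim\Aut(A)+\rk C)+\tfrac12(m|\Phi|-\Irr(A))+\tfrac12(\ell-\rk C)=\delta+\ell .
\]
So $\cY_m^{\mathrm{reg}}$ has pure dimension $\delta$. All the torsors involved have connected structure groups, so the irreducible components of $\cY_m^{\mathrm{reg}}$ correspond bijectively to those of $Z(A)$.

It remains to show that the complement of $\cY_m^{\mathrm{reg}}$ has dimension less than $\delta$. Let $I$ be the standard Iwahori subgroup, and put
\[
\cX=\{g\in G(F)\mid g^{-1}\cdot A\in t^{-m}\Lie I\}/I .
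\]
The fibers of $\cX\to\cY_m(A)$ are the Springer fibers of the leading terms. They are points over $\cY_m^{\mathrm{reg}}$ and have positive dimension elsewhere. So it suffices to prove that $\dim\cX\leq\delta$.

For this we use the argument of \cite[\S3]{FZ}, which is modeled on \cite[\S4]{KL}. Translating by a point of $\cX$, we can treat one connected component of the affine flag variety at a time, and identify it with the affine flag variety of the simply-connected cover of $G$. The following facts are established in \emph{loc.\ cit.}
\begin{itemize}
\item The corresponding part of $\cX$ has finite dimension $d$.
\item The span of the classes of its $d$-dimensional components, in the homology of the affine flag variety, contains a non-zero vector fixed by the finite Weyl group.
\item A component with no point over $\cY_m^{\mathrm{reg}}$ is a union of projective lines of one finite simple type. Its class is therefore killed by the sum of the elements of the finite Weyl group.
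\end{itemize}
Hence some $d$-dimensional component has a point over $\cY_m^{\mathrm{reg}}$. A dense open subset of this component maps injectively to $\cY_m^{\mathrm{reg}}$, so $d\leq\delta$. This completes the proof of Theorem \ref{dim}. \qed

\end{document}
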